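\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\vec}{\boldsymbol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Faithful linear models of shapely monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A shapely monad encodes a graphical calculus, and its algebras are the
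denotational models of that calculus. We ask when a single
finite-dimensional linear model can tell all diagrams apart. We prove
that such a model exists for every calculus generated by finitely many
wiring operations, feedback included, provided that wires do not branch.
With branching wires it need not exist.

For the calculus of unary boxes with feedback, generic $6\times6$
matrices are already faithful. This settles, for that calculus, the
question of whether vector spaces of bounded dimension are complete. We
deduce that every finitely generated free group has a representation in
$\mathrm{SL}_{12}(\C)$ whose character separates conjugacy classes,
which answers a question studied by Lawton, Louder and McReynolds.
\end{abstract}
\maketitle

\section{Introduction}

Many structures in algebra, logic and computer science are best
understood through pictures. An element is a diagram of boxes and wires,
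an operation plugs diagrams into a larger one, and two expressions are
equal when they draw the same diagram. Garner and Hirschowitz~\cite{GH}
made this precise with their notion of \emph{shapely monad}. They showed
that the monads for polycategories, properads and \textsc{prop}s are the
free shapely monads on their basic wiring operations, and they proposed
the algebras of a free shapely monad as the denotational models of the
calculus generating it.

Such models are sound by construction. The converse question is whether
some model, more tractable than the syntax itself, is \emph{faithful},
in the sense that it gives distinct values to distinct diagrams. The
natural place to look is finite-dimensional linear algebra. Hasegawa,
Hofmann and Plotkin~\cite{HHP} proved that any two distinct string
diagrams with feedback are separated by some interpretation in
finite-dimensional vector spaces, and Selinger~\cite{Sel} extended this
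to dagger compact closed categories. In both results the dimension grows
with the diagrams, so neither gives a faithful model.

Whether a fixed dimension suffices is asked in~\cite{Sel}. The question
is already difficult when each box has one input and one output. A closed
diagram is then a product of traces, and dimension two fails because of
an identity of $2\times2$ matrices which Selinger attributes to Par\'e:
\begin{equation}\label{eq:pare}
  \tr(AABBAB)=\tr(AABABB).
\end{equation}
Group theorists have met the same problem. Horowitz~\cite{Hor} found
large families of non-conjugate elements of a free group which have equal
traces in every representation in $\mathrm{SL}_2$. Lawton, Louder and
McReynolds~\cite{LLM} study whether such pairs exist for $\mathrm{SL}_d$
with $d>2$, and whether any one linear representation separates all
conjugacy classes. To our knowledge this has not been decided for any
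$d>2$.

The first main contribution of this paper is a general existence theorem
for faithful models. By a \emph{finite-dimensional linear model} we mean
one which has a finite-dimensional vector space for each type of diagram,
and in which wiring operations act multilinearly. We show the following.
\begin{enumerate}[(i)]
\item Every calculus generated by finitely many boxes and finitely many
  non-branching wiring operations has a faithful finite-dimensional
  linear model. This includes every finitely generated shapely submonad
  of the monad for \textsc{prop}s (Theorem~\ref{thm:main}).
\item There is a finitely generated shapely monad, with branching wires,
  for which this fails (Proposition~\ref{prop:branch}).
\item In the calculi of (i), every system of equations in finitely many
  unknowns is equivalent to a finite subsystem. It is also decidable
  whether two compositional translations into diagrams agree on all
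  inputs (Corollaries~\ref{cor:compact} and~\ref{cor:decide}).
\end{enumerate}
The second main contribution concerns the more special models
of~\cite{HHP,Sel}, in which each wire carries a vector space.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item Dimension $6$ is faithful for unary boxes with feedback, so that
  no identity of the form~\eqref{eq:pare} survives there. Dimension $36$
  is faithful for polycategories (Theorem~\ref{thm:tensor}).
\item Elements of a free group with equal traces in all representations
  in $\mathrm{SL}_{12}(\C)$ are conjugate (Theorem~\ref{thm:free}).
  Hence non-conjugate elements stay so in a finite quotient whose order
  is polynomial in their length (Corollary~\ref{cor:depth}).
\end{enumerate}
We do not settle the question of~\cite{Sel} for arbitrary diagrams, since
the models in (i) need not be of the special kind. Nor do we claim that
the constants in (iv) and (v) are optimal.

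The difficulty in all of these results is the lack of a base point. A
connected diagram with a distinguished box can be traversed in a
canonical order, and a linear model can record the outcome. For a closed
diagram the obvious substitute is to sum over all choices of base point,
and the sum need not determine its terms. If the candidate base points are
arranged in a cycle, then a theorem of Gr\"unbaum and Moore~\cite{GM}
from crystallography recovers the terms from their correlations of order
at most six. Our main combinatorial result is that a diagram with a small
balanced cut always contains a canonical, bounded family of such cycles,
and that a finite-dimensional model can find them.

We also draw on the finite rank of logically definable graph
polynomials~\cite{Mak,GKM}, on definable orderings of
graphs~\cite{Cou}, and on the structure of crossing minimum
cuts~\cite{DKL}. The closest earlier attempt to encode graphs of bounded
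width algebraically is that of Boja\'nczyk and Schmude~\cite{BS}, whose
decision procedure concerns an equivalence coarser than isomorphism. The
syntactic question of finite axiomatisability at bounded width is studied
in~\cite{DHP}, and plays no role here.

The paper is arranged as follows. Section~\ref{sec:ex} describes our
calculi and their models, and gives the counterexample (ii).
Section~\ref{sec:neck} treats a single cycle, and proves (iv) and (v).
Section~\ref{sec:count} builds models from logical formulae, and shows
that they recognise any diagram in which a few cycles can be singled out.
Section~\ref{sec:thin} finds these cycles. Finally,
Section~\ref{sec:context} assembles the pieces to prove (i) and (iii).

\section{Motivating examples}\label{sec:ex}

\subsection{Calculi of diagrams}

Throughout, $\Sigma$ is a finite \emph{polygraph} in the sense
of~\cite{GH}. It has a finite set of vertices, which serve as types of
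wires, and a finite set of edges, each with a list of source vertices and
a list of target vertices.

\begin{Defn}
Let $\vec A,\vec B$ be lists of vertices of $\Sigma$, whose entries we
call input and output \emph{legs}. A \emph{diagram} of type
$(\vec A;\vec B)$ comprises:
\begin{itemize}
\item a finite set of \emph{boxes}, each labelled by an edge of $\Sigma$
  and having consecutively numbered \emph{ports}: an input port for each
  source, then an output port for each target;
\item a type-preserving bijection from the input legs and output ports to
  the output legs and input ports, whose pairs we call \emph{wires};
\item a finite number of \emph{bare loops} of each type.
\end{itemize}
We identify diagrams which are isomorphic by a map fixing the legs. A
diagram is \emph{closed} if it has no legs. The \emph{closed components}
of a diagram are its connected components that meet no leg, including its
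bare loops.
\end{Defn}

A \emph{wiring operation} is a diagram whose boxes are numbered holes of
given types. It acts by substituting a diagram into each hole. A family
of sets with an associative, unital and equivariant action of the wiring
operations is a coloured \emph{wheeled \textsc{prop}}~\cite{MMS}, and the
diagrams form the free one on $\Sigma$. For a set $\Omega$ of wiring
operations, we write $F_\Omega(\Sigma)$ for the least set of diagrams
which contains the single boxes and is closed under $\Omega$.

\begin{Ex}\label{ex:shapely}
If $\Omega$ consists of all wiring operations without directed cycles or
bare loops, then $F_\Omega(\Sigma)$ is the free \textsc{prop} on
$\Sigma$. The connected ones give the free properad, and the trees give
the free polycategory.

By~\cite[\S6]{GH} the monad for \textsc{prop}s is shapely. Its shapes are
the untyped wiring operations of the first kind, and its multiplication
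is substitution. The free shapely monad $T$ on a finite set of these
shapes is thus the least submonad containing them. So
$T\Sigma=F_\Omega(\Sigma)$, where $\Omega$ is the finite set of their
typings.
\end{Ex}

\subsection{Linear models}

\begin{Defn}
A \emph{linear model} is a wheeled \textsc{prop} $M$, coloured by the
vertices of $\Sigma$, in which each $M(\vec A;\vec B)$ is a real vector
space and each wiring operation is multilinear, together with an element
of the appropriate type for each edge of $\Sigma$. It is
\emph{finite-dimensional} if each $M(\vec A;\vec B)$ is so.

Each diagram $D$ has a value $\den D$ in $M$. We say that $M$
\emph{determines} $D$ if no other diagram of the same type has this
value. It is \emph{faithful} on a set of diagrams if distinct members of
the same type have distinct values.
\end{Defn}

\begin{Ex}
A \emph{tensor model of dimension $d$} has for $M(\vec A;\vec B)$ the
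space of linear maps $(\R^d)^{\otimes n}\to(\R^d)^{\otimes m}$, where
$n$ and $m$ are the lengths of $\vec A$ and $\vec B$. Wiring operations
act by contraction of tensors.
\end{Ex}

In the same way, an algebra for any shapely monad on polygraphs is
\emph{linear} if its sets of edges of each type are real vector spaces
and its operations are multilinear. A linear model is a linear algebra
for each monad of Example~\ref{ex:shapely}.

\subsection{A calculus with no faithful model}

The shapes allowed in~\cite[\S6]{GH} are more general than our diagrams,
since a vertex may be shared among many edges. The following example
shows that this matters. It uses a parity gadget in the style
of~\cite{CFI}.

\begin{Prop}\label{prop:branch}
There is a shapely monad on polygraphs, generated by two shapes, whose
free algebra on a certain finite polygraph embeds in no
finite-dimensional linear algebra.
\end{Prop}

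\begin{proof}
We use edges without targets. A finite polygraph made of such edges, with
distinct leaves and no roots, can be built by first adding vertices and
then attaching edges along their sources. It is therefore well-labelled
in the sense of~\cite{GH}.

Let $\Sigma$ have one vertex, edges $a,b$ with three sources, and an edge
$R$ with five. For a polygraph $X$ over $\Sigma$ with leaves
$(r_X,p^0_X,p^1_X)$, let $X^-$ be obtained by exchanging the last two
leaves. Let $X*Y$ be obtained from $X+Y$ by adjoining new leaves
$(r,p^0,p^1)$ and eight $R$-edges, with sources
\[
 (r,r_X,p_X^i,p_Y^j,p^{i+j})\quad\text{and}\quad
 (r,r_Y,p_Y^j,p_X^i,p^{i+j+1})\qquad(i,j\in\Z/2).
\]
These constructions are given by two shapes, with one and ten edges
respectively, and we take the free shapely monad on them. We have
$Y*X=(X*Y)^-=X^-*Y$. So if we call $X$ \emph{even} when $X=X^-$, then
$X*X$ is even, and $X*Y$ is even whenever $X$ is.

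Call a $*$-product of $a$'s and $b$'s \emph{rigid} if its underlying
unordered, leaf-labelled tree has no non-trivial automorphism. A rigid
product is not even. Indeed, an automorphism of its polygraph acts on the
tree of $r$-vertices, and so fixes them. It therefore fixes the sources
of all $a$- and $b$-edges. It then fixes every vertex by induction, since
the first four sources of an $R$-edge determine the fifth.

Put $x_1=a*b$ and $x_{i+1}=x_i*a$, and define
\[
 C_0(x)=x,\qquad C_i(x)=C_{i-1}(x)*C_{i-1}(x_i).
\]
Then $C_N(x_j)$ is even for $j\leqslant N$. For $j>N$ it is rigid, by
induction on $N$, since its two factors are rigid and of different sizes.
In a finite-dimensional linear algebra, the value of some $x_{N+1}$ lies
in the span of those of $x_1,\dots,x_N$. The linear map
$x\mapsto C_N(x)-C_N(x)^-$ vanishes on this span. So the distinct
elements $C_N(x_{N+1})$ and $C_N(x_{N+1})^-$ have the same value.
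\end{proof}

\section{Necklaces and faithfulness}\label{sec:neck}

We begin our positive results with the simplest closed diagrams, namely
cycles of unary boxes. The lemma which handles them will be needed again
in the general case.

\subsection{Reconstruction from correlations}

For a finite set $T$, the \emph{correlations of order $j$} of a function
$F\colon\Z/m\to\Q^T$ are the numbers
\begin{equation}\label{eq:corr}
 \sum_{i\in\Z/m}F(i+a_1)_{t_1}\cdots F(i+a_j)_{t_j}
 \qquad(a_l\in\Z/m,\ t_l\in T).
\end{equation}
The following is the theorem of Gr\"unbaum and Moore~\cite{GM}; see also
Pebody~\cite{Peb}. We include a proof for completeness.

\begin{Lemma}\label{lem:GM}
If $F,F'\colon\Z/m\to\Q^T$ have the same correlations of all orders
$j\leqslant6$, then $F'$ is a translate of $F$.
\end{Lemma}

\begin{proof}
Composing with a rational linear functional which is injective on the
values of $F$ and $F'$, we may assume that both are $\Q$-valued. Let
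$\zeta$ be a primitive $m$th root of unity, and put
$\hat F(u)=\sum_iF(i)\zeta^{iu}$. If $u_1+\dots+u_j=0$, then
$\prod_l\hat F(u_l)$ is a fixed linear combination of correlations of
order $j$. Taking $j=2$ shows that $\hat F$ and $\hat F'$ have the same
support $S=-S$, and that the ratio $\gamma=\hat F'/\hat F$ on $S$
satisfies $\gamma(-u)=\gamma(u)^{-1}$. Consequently:
\begin{enumerate}
\item[($\dagger$)] if two sums of elements of $S$ are equal, and have at
  most six terms between them, then the corresponding products of values
  of $\gamma$ are equal.
\end{enumerate}

Let $C$ be a subgroup generated by an element of $S$. As $F$ is rational,
Galois conjugation shows that every generator of $C$ lies in $S$. The
sums of two generators of $C$ are exactly the elements of $2C$, as one
checks modulo each prime power. By ($\dagger$), setting
$\chi_C(u+v)=\gamma(u)\gamma(v)$ for generators $u,v$ gives a
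well-defined homomorphism $2C\to\C^\times$.

If $|C|$ is odd, then $2C=C$, and $\chi_C$ agrees with $\gamma$ on
generators by ($\dagger$). If $|C|$ is even, fix a generator $u_0$. Since
$\chi_C(2u_0)=\gamma(u_0)^2$, we may extend $\chi_C$ to $C$ by
$\chi_C(u_0)=\gamma(u_0)$. Again
$\chi_C(u)=\chi_C(u+u_0)/\gamma(u_0)=\gamma(u)$ for each generator $u$.

Write $\chi_C(u)=\zeta^{t_Cu}$, with $t_C$ determined modulo $|C|$. Each
element of $C$ is a sum of two or three generators, so by ($\dagger$) any
two of our characters agree where both are defined. Thus
$t_C\equiv t_{C'}$ modulo $\gcd(|C|,|C'|)$, and the Chinese remainder
theorem gives one $t$ congruent to every $t_C$. Now
$\hat F'(u)=\zeta^{tu}\hat F(u)$ for all $u$, so that $F'(i)=F(i-t)$.
\end{proof}

\subsection{Faithful tensor models}

Given a word $w$ and a matrix $A_a$ for each letter $a$, we write $w(A)$
for the corresponding product.

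\begin{Prop}\label{prop:trace}
Let $w,w'$ be non-empty words, and let the $A_a$ be $6\times6$ matrices
of independent indeterminates. The polynomial $\tr w(A)$ is irreducible,
and it is equal to $\tr w'(A)$ only if $w'$ is a rotation of $w$.
\end{Prop}

\begin{proof}
If $w$ has length $n$, then $\tr w(A)$ is homogeneous of degree $n$.
Setting every $A_a=\diag(x_1,\dots,x_6)$ turns it into the irreducible
polynomial $x_1^n+\dots+x_6^n$ of the same degree. So it is irreducible.

Suppose that $\tr w(A)=\tr w'(A)$, so that $w'$ also has length $n$.
Padding with zeroes, we get the same identity for $j\times j$ matrices
with $j\leqslant6$. Writing $E_{l,l'}$ for the matrix units, we apply it
to
\[
 A_a=\diag(x_1,\dots,x_j)+\sum_{l\in\Z/j}y_{a,l}\,E_{l,l+1}.
\]
The trace is a sum over closed walks of length $n$ on $\Z/j$. The
coefficient of $x_1^{g_1}y_{a_1,1}\cdots x_j^{g_j}y_{a_j,j}$, where
$\sum_l(g_l+1)=n$, comes from walks which go round exactly once. It
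counts the positions from which $w$, read cyclically, consists of $g_1$
arbitrary letters, then $a_1$, then $g_2$ arbitrary letters, then $a_2$,
and so on.

Let $F(i)$ be the basis vector indexed by the $i$th letter of $w$. We
have just obtained all correlations~\eqref{eq:corr} of $F$ of order at
most six with distinct offsets. One with a repeated offset is either zero
or equal to one of lower order. So Lemma~\ref{lem:GM} applies.
\end{proof}

\begin{Thm}\label{thm:tensor}
\begin{enumerate}[(i)]
\item If $\Sigma$ has one vertex, and each edge has one source and one
  target, then some tensor model of dimension $6$ is faithful on all
  diagrams.
\item For any $\Sigma$, some tensor model of dimension $36$ is faithful
  on the free polycategory on $\Sigma$.
\end{enumerate}
\end{Thm}

\begin{proof}
We use real $6\times6$ matrices with algebraically independent entries,
so that an equality of values is an identity of polynomials.

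(i) A diagram consists of a permutation, words $u_1,\dots,u_n$ on its
open strands, non-empty cyclic words $w_1,\dots,w_m$, and $l$ bare loops.
Its value is the operator of that permutation composed with
\[
 6^l\prod_i\tr w_i(A)\cdot u_1(A)\otimes\dots\otimes u_n(A).
\]
Setting every $A_a=1$ recovers the permutation. The value then determines
each $u_j(A)$ up to a scalar. Number the letters $1,\dots,N-1$ and
specialise $A_a$ to
$\left(\begin{smallmatrix}N&a\\0&1\end{smallmatrix}\right)\oplus1_4$.
The last diagonal entry fixes the scalar, and the $(1,2)$ entry of
$u_j(A)$ spells out $u_j$ in base $N$. So we know the $u_j$, and hence
the polynomial $6^l\prod_i\tr w_i(A)$. Each $\tr w_i(A)$ takes the value
$6$ at the identity. Thus unique factorisation and
Proposition~\ref{prop:trace} determine the multiset of cyclic words
$w_i$, and then $l$.

(ii) Identify $\R^{36}$ with the space of $6\times6$ matrices, and this
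with its dual by the trace form. Interpret an edge $f$ with
$m\geqslant1$ ports by the multilinear form
\[
 (Y_1,\dots,Y_m)\mapsto\tr(Y_1A_{f,1}\cdots Y_mA_{f,m}),
\]
and an edge with no ports by $\tr A_{f,0}$. Contraction along one wire
merges two traces, as $\sum_{i,j}\tr(PE_{ij})\tr(QE_{ji})=\tr(PQ)$. So
the value of a tree is the trace of its \emph{contour word}. This is the
cyclic word read off on walking around the tree: on arriving at port $i$
of a box labelled $f$, we write $A_{f,i}$ and leave by the cyclically
next port; on reaching a leg, we write its variable $Y$ and turn back.

By Proposition~\ref{prop:trace}, with the $Y$'s as further letters, the
value determines the contour word. From this we rebuild the tree by
following the walk. A wire which has been used before leads to a known
box. Since there are no cycles, any other wire leads to a leg or to a new
box, which the next letter describes.
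\end{proof}

\subsection{Invertible boxes}

If unary boxes are invertible, then cycles of boxes become conjugacy
classes in a free group. Doubling the dimension lets us treat a generator
and its inverse as independent letters.

\begin{Thm}\label{thm:free}
Let $\Gamma$ be the free group on a finite set $S$. If $u,v\in\Gamma$
have the same trace in every representation
$\Gamma\to\mathrm{SL}_{12}(\C)$, then they are conjugate. There is a
single such representation whose character separates all conjugacy
classes.
\end{Thm}

\begin{proof}
Send one generator to $\diag(x,x,x^{-2},1,\dots,1)$ and the others to
$1$. An element with exponent sum $e$ in that generator has trace
$2x^e+x^{-2e}+9$. So $u$ and $v$ have the same exponent sums. By
rescaling, their traces agree in all representations in
$\mathrm{GL}_{12}(\C)$. We may take $u$ and $v$ cyclically reduced.

Choose distinct lines $L_a\subset\C^2$ for $a\in S\cup S^{-1}$, and let
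$p_a$ be the projection onto $L_a$ along $L_{a^{-1}}$. Then $p_ap_b=0$
only if $b=a^{-1}$. As the $p_a$ have rank one, it follows that
$\kappa(w)=\tr w(p)$ is non-zero for each cyclically reduced word $w$.
Take arbitrary matrices $A_a\in\mathrm{GL}_6(\C)$, one for each
$a\in S\cup S^{-1}$, and put
\[
 \rho_t(a)=t\,p_a\otimes A_a+t^{-1}\,p_{a^{-1}}\otimes(A_{a^{-1}})^{-1}
 \qquad(t\in\C^\times).
\]
We have $\rho_t(a)\rho_t(a^{-1})=(p_a+p_{a^{-1}})\otimes1=1$, so $\rho_t$
is a representation of $\Gamma$. If $w$ is cyclically reduced of length
$n$, then
\[
 \tr\rho_t(w)=\kappa(w)\,\tr w(A)\,t^n+(\text{lower powers of }t),
\]
where $w(A)$ treats $w$ as a word in the alphabet $S\cup S^{-1}$.

Taking every $A_a=1$ shows that $u$ and $v$ have the same length and that
$\kappa(u)=\kappa(v)$. Hence $\tr u(A)=\tr v(A)$ for all invertible
$A_a$, and so identically. Either both words are empty, or they are
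rotations of each other by Proposition~\ref{prop:trace}.

For the last claim, each non-conjugate pair has equal traces only on a
proper subvariety of the irreducible variety $\mathrm{SL}_{12}(\C)^S$.
Countably many of these cannot cover it.
\end{proof}

That such a result bounds conjugacy separability polynomially was
observed in~\cite{LLM}. We give the short deduction.

\begin{Cor}\label{cor:depth}
Non-conjugate elements of $\Gamma$ of length at most $n$ have
non-conjugate images in $\mathrm{GL}_{12}(\mathbb F_p)$ under some
homomorphism, for some prime $p=O(n\log n)$.
\end{Cor}

\begin{proof}
For $12\times12$ matrices of indeterminates $(A_s)_{s\in S}$, let
$d=\prod_s\det A_s$. Then $d^n(\tr u-\tr v)$ is a non-zero integer
polynomial. Its product with $d$ has degree $O(n)$, and coefficients of
total size $e^{O(n)}$. So at some integer point with coordinates $O(n)$,
this product has a non-zero value of size $e^{O(n\log n)}$. By
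Chebyshev's estimate, some prime $p=O(n\log n)$ does not divide that
value. Modulo $p$ the matrices are invertible and the two traces differ.
\end{proof}

\section{Counting polynomials and faithfulness}\label{sec:count}

A general diagram does not come arranged in a cycle. To find cycles in
it we need models with more expressive power, and we obtain these from
logic.

\subsection{Invariants of finite rank}

For diagrams $D$ and $E$ of opposite types $(\vec A;\vec B)$ and
$(\vec B;\vec A)$, let $\pair{D,E}$ be the closed diagram obtained by
joining corresponding legs.

\begin{Defn}
A real-valued function $f$ on closed diagrams has \emph{finite rank} if,
for each type, $f\pair{D,E}$ can be written as a finite sum
$\sum_i\alpha_i(D)\beta_i(E)$.
\end{Defn}

We regard integer polynomials as real numbers, by giving their variables
algebraically independent values. The next lemma is the usual quotient
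construction from the theory of connection matrices~\cite{FLS}.

\begin{Lemma}\label{lem:model}
If $f$ has finite rank, then there is a finite-dimensional linear model
in which $\den D=\den{D'}$ just when $f\pair{D,E}=f\pair{D',E}$ for all
$E$.
\end{Lemma}

\begin{proof}
Let $M(\vec A;\vec B)$ be the free vector space on the diagrams of that
type, modulo the intersection of the kernels of the functionals
$f\pair{-,E}$. This is finite-dimensional. If we put $D$ into one hole of
a wiring operation, fill the others, and pair the result with some $E$,
we get $\pair{D,E'}$ for an $E'$ independent of $D$. So the wiring
operations descend to the quotients.
\end{proof}

We view a closed diagram as a relational structure on its set of boxes.
It has a predicate for each label, and binary relations ``port $i$ of $u$
is wired to port $j$ of $v$''. By a \emph{formula} we mean one of monadic
second-order logic, in which one may quantify over boxes and sets of
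boxes. Its \emph{rank} is its quantifier rank.

A box has boundedly many ports, so a set of ports can be coded by one set
of boxes for each port number. We identify an oriented wire with the port
at which it starts. Orientations here have nothing to do with the
distinction between inputs and outputs. Thus formulae can speak of sets
of wires, paths and connectedness.

\begin{Defn}
The \emph{counting polynomial} of a formula $\varphi(X_1,\dots,X_l)$ is
\[
 P_\varphi(G)=\sum_{G\,\models\,\varphi(X_1,\dots,X_l)}
 x_1^{|X_1|}\cdots x_l^{|X_l|}.
\]
We write $G\equiv_qH$ if $P_\varphi(G)=P_\varphi(H)$ for all $\varphi$ of
rank at most $q$ with at most $q$ free variables. Up to equivalence there
are finitely many such formulae.
\end{Defn}

\begin{Lemma}[cf.~\cite{Mak,GKM}]\label{lem:rank}
Each counting polynomial has finite rank.
\end{Lemma}

\begin{proof}
Equip $D$ and $E$ with predicates ``port $i$ is wired to leg $l$''. There
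are finitely many patterns of leg-to-leg wires in each, so we may fix
these patterns. The relations of $\pair{D,E}$ are then definable without
quantifiers in the disjoint union of $D$ and $E$.

The Feferman--Vaught theorem for monadic second-order logic~\cite{Mak}
says that the rank-$q$ theory of a disjoint union is determined by those
of the summands. So if $\varphi$ has rank $q$, then its truth at $\vec X$
depends only on the rank-$q$ theories $\sigma$ of $(D,\vec X\cap D)$ and
$\tau$ of $(E,\vec X\cap E)$. There are finitely many such theories, each
given by one formula. Hence $P_\varphi\pair{D,E}$ is the sum of
$P_\sigma(D)P_\tau(E)$ over the pairs which make $\varphi$ true.
\end{proof}

A formula cannot compare cardinalities, but a counting polynomial does
record the cardinalities of the free variables. We exploit this as
follows.

\begin{Defn}
A \emph{test of size $q$} applies to $l$-tuples of sets of boxes, for
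some $l\leqslant q$. It assigns, in an arbitrary manner, a formula of
rank at most $q$ to each element of $\mathbb N^l$. A tuple \emph{passes}
if it satisfies the formula assigned to its vector of cardinalities.
\end{Defn}

Comparing coefficients, we see that if $G\equiv_qH$, then each test of
size $q$ is passed by equally many tuples in $G$ and in $H$. In
particular, $G$ and $H$ have equally many boxes when $q\geqslant1$.

We code single boxes and ports as singletons. We also allow tests to
refer to the cardinalities of boundedly many sets which are definable
from the tuple, such as $X_1\setminus X_2$. Appending these sets to the
tuple does not change the number of tuples which pass.

\subsection{Recognising a diagram from its necklaces}

We first describe the canonical traversal from a base point. Orderings of
this kind are familiar from~\cite{Cou}.

\begin{Lemma}\label{lem:order}
There is a formula $u<_rv$ which, for each box $r$ of each connected
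closed diagram, defines a linear order on the boxes.
\end{Lemma}

\begin{proof}
A simple path from $r$ is determined by the list of port numbers through
which it leaves its boxes. Order these paths lexicographically, with a
path preceding its extensions. This order is definable, since we need
only inspect the box at which two paths first part. Now compare boxes by
comparing the least paths which reach them.
\end{proof}

Number the boxes of $G$ by $\nu_r(v)=|\{u:u<_rv\}|$. A \emph{fact} is a
statement of the form ``box $a$ has label $e$'' or ``port $i$ of box $a$
is wired to port $j$ of box $b$''. Let $T$ be the finite set of possible
facts for diagrams with as many boxes as $G$, and let
$I(G,r)\in\{0,1\}^T$ record which are true under $\nu_r$. Clearly
$I(G,r)$ determines $G$.

\begin{Defn}
A \emph{necklace} in $G$ is a non-empty set of ports with a cyclic
successor function. A \emph{$(q,B)$-selection} for $G$ comprises a test
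of size $q$, together with formulae of rank at most $q$ which define a
necklace from each passing tuple. We require that at least one tuple
passes, and that at most $B$ distinct necklaces result.
\end{Defn}

Note that neither the length of the necklaces nor the number of passing
tuples is required to be bounded.

\begin{Prop}\label{prop:select}
For all $q$ and $B$ there is a $q'$ with the following property. If $G$
and $H$ are connected closed diagrams, the same test and formulae form a
$(q,B)$-selection for both, and $G\equiv_{q'}H$, then $G\cong H$.
\end{Prop}

\begin{proof}
Given a necklace $Z=(p_i)_{i\in\Z/m}$ in $G$, let $r_i$ be the box
containing $p_i$, and let $F_Z(i)=I(G,r_i)$. Let $d(Z)$ be the vector
with one coordinate for each possible length $m'$ and each correlation of
order $1\leqslant j\leqslant6$ on $\Z/m'$. This coordinate is the
correlation of $F_Z$ if $m'=m$, and zero otherwise. We do likewise in
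$H$. As $F_Z\neq0$, the vector $d(Z)$ determines $m$. By
Lemma~\ref{lem:GM} it also determines $F_Z$ up to translation, and hence
the ambient diagram. So it suffices to find necklaces in $G$ and $H$ with
the same vector $d$.

For a passing tuple $\vec X$, let $Z(\vec X)$ be its necklace. The
correlation~\eqref{eq:corr} of $F_{Z(\vec X)}$ is the number of ways to
choose:
\begin{itemize}
\item ports $p,p'_1,\dots,p'_j$ of $Z(\vec X)$, such that the half-open
  arc from $p$ to $p'_l$ has $a_l$ elements, where $0\leqslant a_l<m$;
\item for each $l$, the one or two boxes mentioned by the fact $t_l$.
  These must have the stated label or wiring, and the stated numbers of
  predecessors in the order based at the box of $p'_l$.
\end{itemize}
Each of these conditions is either a formula or a prescribed cardinality
for a definable set, and so is the condition that $Z(\vec X)$ has length
$m'$. A product of coordinates counts tuples of such choices. Thus, for
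each monomial $\pi$ of degree less than $2B$, the sum
$\sum_{\vec X}\pi(d(Z(\vec X)))$ counts the tuples passing a test whose
size is bounded in terms of $q$, $B$ and $\Sigma$. For suitable $q'$,
these sums therefore agree in $G$ and $H$. By linearity, the same is true
for all polynomials $\pi$ of degree less than $2B$.

At most $2B$ vectors $d(Z(\vec X))$ occur in $G$ and $H$ together. Fix
one which occurs in $G$. Let $\pi$ be a product of fewer than $2B$ affine
functions which vanishes at all of the others, but not at this one. The
sum for $G$ is non-zero, hence so is that for $H$. So the chosen vector
also occurs in $H$.
\end{proof}

\section{Thin diagrams and necklaces}\label{sec:thin}

We now construct selections. The \emph{order} $\delta(X)$ of a set of
boxes is the number of wires with exactly one end in $X$.

\begin{Defn}
Let $k\geqslant1$. A connected closed diagram with $n$ boxes is
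\emph{$k$-thin} if $n\leqslant1$, or if it has a set of boxes $X$ with
$\delta(X)\leqslant k$ and $n/3\leqslant|X|\leqslant2n/3$.
\end{Defn}

Our goal is to show that, for some $q$ depending only on $k$ and
$\Sigma$, the relation $\equiv_q$ distinguishes a $k$-thin diagram from
all other connected ones. The argument is a dichotomy. Either the
smallest cuts of a given size are confined to a few places, in which case
we can select a few ports; or they can slide, in which case the diagram
contains a ring and we can select a few cycles running around it.

\subsection{Choosing a scale}\label{sec:scale}

\begin{Lemma}\label{lem:pack}
For each $\eta>0$ there is a $B=B(k,\eta)$ with the following property.
In a connected closed diagram with $n$ boxes, the sets of order at most
$k$ can be divided into at most $B$ \emph{clusters}, such that
$|X\mathbin{\triangle}Y|\leqslant\eta n$ whenever $X$ and $Y$ are in the
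same cluster.
\end{Lemma}

\begin{proof}
Let $t=\lceil12k/\eta\rceil$ and $B=2^t$. We may assume $n\geqslant t$.
Walking around a spanning tree gives a sequence of $2n-1$ boxes, which
visits every box and uses each wire at most twice. Cut it into $t$
segments of at most $3n/t$ terms. A set of order at most $k$ splits at
most $2k$ of them. Put two sets in the same cluster when they contain the
same segments. They can then differ only on the at most $4k$ segments
which one of them splits.
\end{proof}

Let $G$ be $k$-thin with $n\geqslant2$ boxes. For
$0<\varepsilon\leqslant\frac13$, let $c(\varepsilon)$ be the least order
of a set which contains at least $\varepsilon n$ boxes and omits at least
as many. The $k+1$ numbers $c(\frac13(8k)^{-j})$, for
$0\leqslant j\leqslant k$, weakly decrease and lie in $\{1,\dots,k\}$. So
two consecutive ones agree, say $c(\varepsilon)=c(\varepsilon/8k)=c$.

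Put $\mu=\varepsilon n/4k$, and call a set \emph{large} if it has at
least $\mu/2$ boxes. Then there is an integer $s$ with
$4k\mu\leqslant s\leqslant n/2$ such that:
\begin{enumerate}
\item[(S1)] $\delta(X)\geqslant c$ whenever $X$ and its complement are
  large;
\item[(S2)] the family $\F$ of sets of order $c$ and cardinality $s$ is
  non-empty.
\end{enumerate}
Since $\delta(X\cap Y)+\delta(X\cup Y)\leqslant\delta(X)+\delta(Y)$,
condition (S1) implies:
\begin{enumerate}
\item[(S3)] if $X$ and $Y$ have order $c$, and both $X\cap Y$ and the
  complement of $X\cup Y$ are large, then $X\cap Y$ and $X\cup Y$ have
  order $c$.
\end{enumerate}
As $\varepsilon$ is bounded below in terms of $k$, Lemma~\ref{lem:pack}
gives a number $B$, depending only on $k$, and a division into at most
$B$ clusters within which $|X\mathbin{\triangle}Y|\leqslant\mu/4$.

In the next two subsections we fix $n$, $c$, $\mu$ and $s$, and work in
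any connected closed diagram with $n$ boxes satisfying (S1) and (S2). The
word ``bounded'' means bounded in terms of $k$ and $\Sigma$.

\subsection{Cuts which cannot slide}

We say that $\F$ \emph{slides} if it has members $X,Y$ with
$\mu\leqslant|X\setminus Y|<2\mu$. If it does not, then the relation
$|X\setminus Y|<\mu$ is an equivalence relation on $\F$. Members of the
same cluster are equivalent, so there are at most $B$ classes.

\begin{Lemma}\label{lem:still}
Suppose that $\F$ does not slide, and let $u$ be the greatest cardinality
of a union of $k$ equivalent members, with repetition allowed. Then there
is a $(q,kB)$-selection with $q$ bounded, which depends only on $n$, $c$,
$\mu$, $s$ and $u$.
\end{Lemma}

\begin{proof}
A union of at most $k+1$ equivalent members has fewer than $s+k\mu$
boxes, so its complement is large. Any two equivalent members have more
than $s-\mu$ boxes in common. By (S3) and induction, each such union $U$
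has order $c$.

For each of the $c$ wires leaving $U$, pick one of the given members
which contains its inner end, and let $U'\subseteq U$ be their union.
These $c$ wires also leave $U'$. As $\delta(U')=c$, no others do. Hence
no wire leaves $U\setminus U'$, and so $U=U'$ by connectedness. Thus any
union of $k+1$ equivalent members is a union of $k$ of them. It follows
by induction that the union of a whole class is a union of $k$ members.

Our test asks for $k$ equivalent members of $\F$ whose union has
cardinality $u$, and for the inner port $p$ of a wire leaving this union.
The associated necklace is $\{p\}$. Some tuple passes. By maximality of
$u$, the union in a passing tuple is that of a whole class. So at most
$cB$ ports can occur.
\end{proof}

\subsection{Cuts which slide}

A \emph{crossing} is a pair $(X,Y)$ of sets of order $c$ whose four
\emph{corners}
\[
 K_0=X\setminus Y,\qquad K_1=X\cap Y,\qquad K_2=Y\setminus X,\qquad
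 K_3=\overline{X\cup Y}
\]
are all large. Its $i$th \emph{link}, for $i\in\Z/4$, is the set of wires
from $K_i$ to $K_{i+1}$, oriented in that direction.

We regard a set of oriented wires as an integral $1$-cochain on the
underlying graph of the diagram. A \emph{circulation} is an integral
$1$-cycle, and so pairs to zero with every coboundary.

\begin{Lemma}\label{lem:cross}
Let $(X,Y)$ be a crossing, and put $w=c/2$.
\begin{enumerate}[(i)]
\item Each link has $w$ wires, and no wire joins opposite corners. The
  four links therefore have the same cohomology class $\omega(X,Y)$.
\item There is a circulation $\phi$, with values in $\{0,\pm1\}$, which
  is $1$ on each oriented wire of each link.
\item Suppose that each corner of $(X,Y)$ has at least $\mu$ boxes. If
  $X'$ and $Y'$ have order $c$ and lie in the clusters of $X$ and $Y$
  respectively, then $(X',Y')$ is a crossing and
  $\omega(X',Y')=\omega(X,Y)$.
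\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $e$ wires join adjacent corners and $e'$ join opposite ones. Then
$e+2e'=\delta(X)+\delta(Y)=2c$, whereas
$2e+2e'=\sum_i\delta(K_i)\geqslant4c$ by (S1). So $e'=0$ and each
$\delta(K_i)=c$. The $i$th link therefore has
$\frac12(\delta(K_i)+\delta(K_{i+1})-\delta(K_i\cup K_{i+1}))=w$ wires.
Consecutive links differ by the coboundary of a corner.

(ii) Consider the network formed by $K_i$ and its two links, with
$K_{i-1}$ contracted to a source and $K_{i+1}$ to a sink. The cut
determined by $P\subseteq K_i$ has $\delta(K_{i-1}\cup P)-w$ wires, and
this is at least $w$ by (S1). Menger's theorem gives $w$ wire-disjoint
paths from source to sink, and these use each wire of the two links once.
The paths for the four corners join up to form $\phi$.

(iii) Let $X''\in\{X,X',X\cap X'\}$ and $Y''\in\{Y,Y',Y\cap Y'\}$. Each
corner of $(X'',Y'')$ contains all but at most $\mu/2$ boxes of the
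corresponding corner of $(X,Y)$, and so is large. In the same way, (S3)
applies to give $X\cap X'$ and $Y\cap Y'$ order $c$. Thus all nine pairs
are crossings.

By (i), link $1$ of $(X,Y'')$ consists of the wires leaving $X$ which
have both ends in $Y''$, and there are $w$ of these. The link for
$Y\cap Y'$ is contained in those for $Y$ and for $Y'$, so all three are
equal. Hence $\omega(X,Y)=\omega(X,Y')$. The same argument, applied to
link $0$ of $(X'',Y')$, gives $\omega(X,Y')=\omega(X',Y')$.
\end{proof}

So although there may be many crossings, those with big enough corners
define only a few cohomology classes. It remains to extract a few
necklaces from each class.

\begin{Lemma}\label{lem:slide}
If $\F$ slides, then there is a $(q,kB^2)$-selection with $q$ bounded,
which depends only on $n$, $c$ and $\mu$.
\end{Lemma}

\begin{proof}
Consider the crossings whose corners all have at least $\mu$ boxes. A
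pair which witnesses sliding is one of these, since
$4\mu\leqslant s\leqslant n/2$. By Lemma~\ref{lem:cross}(iii), they
define at most $B^2$ classes. Fix such a crossing, with class $\omega$,
circulation $\phi$ and a link $L$.

Call a set of $w$ oriented wires a \emph{gate} if it has class $\omega$,
and call an oriented wire \emph{critical} if it lies in a gate. These
notions are definable from $(X,Y)$. Indeed, if a set of $w$ oriented
wires differs from $L$ by the coboundary of a function $h$, then $h$
varies by at most $2w$ along any simple path. We may thus take $h$ to
have values in $\{0,\dots,2w\}$, and quantify over its level sets.

Each gate pairs with $\phi$ to give $w$. So $\phi$ is $1$ on every
critical wire, and no wire is critical in both orientations. Call the
components left after deleting the critical wires \emph{beads}. Since
$\phi$ is a circulation, as many critical wires start in each bead as end
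there. Given a critical wire $e$ which ends at the box $r$, we may
therefore define $\sigma(e)$ to be the least critical wire starting in
the bead of $r$. Here ports are ordered by applying $<_r$ to their boxes,
and then by port number. This $\sigma$ is a definable map from the
non-empty finite set of critical wires to itself, and it depends only on
$\omega$. It has at least one cycle.

We claim that it has at most $w$. Joining up the wires of a cycle by
paths within beads gives a closed walk, which never traverses a critical
wire backwards. It passes through some gate, and so pairs positively with
$\omega$. It therefore uses a wire of $L$. This wire is critical, so it
belongs to the cycle. Since distinct cycles are disjoint, the claim
follows.

Our test asks for a crossing as above and a cycle of its map $\sigma$.
The necklace is this cycle, with successor $\sigma$. At most $wB^2$
necklaces result.
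\end{proof}

\begin{Prop}\label{prop:thin}
For each $k$ there is a $q$ with the following property. Let $G$ and $H$
be connected closed diagrams, each having a box, with $G\equiv_qH$. If
$G$ is $k$-thin, or if some label occurs exactly once in $G$, then
$G\cong H$.
\end{Prop}

\begin{proof}
There are finitely many such $G$ with one box, and each is characterised
by a sentence. So suppose that $G$ has $n\geqslant2$ boxes. If some label
occurs exactly once in $G$, then the same holds in $H$. Choosing the
first port of that box is a selection for both, and
Proposition~\ref{prop:select} applies.

Now let $G$ be $k$-thin, and take $c$, $\mu$ and $s$ as in
Section~\ref{sec:scale}. Each of (S1), (S2) and ``$\F$ slides'' asserts
or denies that some test of bounded size is passed. So does the existence
of $k$ equivalent members of $\F$ whose union has any given cardinality.
For suitable bounded $q$, it follows that $H$ also satisfies (S1) and
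(S2), that its family slides just when that of $G$ does, and that
otherwise both give the same $u$. Thus Lemma~\ref{lem:still}
or~\ref{lem:slide} provides a common selection with bounded parameters,
and Proposition~\ref{prop:select} applies again.
\end{proof}

\section{Faithfulness in context}\label{sec:context}

\subsection{The faithful model}

To pass from connected closed diagrams to arbitrary ones, we must deal
with legs and with multiple components.

\begin{Thm}\label{thm:model}
For each finite polygraph $\Sigma$ and each $k$, there is a
finite-dimensional linear model which determines every diagram whose
closed components are all $k$-thin.
\end{Thm}

\begin{proof}
Enlarge $\Sigma$ by a vertex $\diamond$, edges $()\to\diamond$ and
$\diamond\to()$, and edges $(\diamond,A)\to\diamond$ and
$\diamond\to(\diamond,A)$ for each old vertex $A$. We build a model for
the enlarged polygraph, and then restrict it. Take $q$ as in
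Proposition~\ref{prop:thin}, and let $\Phi$ be a finite set of formulae
which defines $\equiv_q$.

Introduce new variables $z$, $z_A$ and $z_\varphi$. For a connected
closed diagram $C$, put $P(C)=z_A$ if $C$ is a bare loop of type $A$, and
$P(C)=\sum_{\varphi\in\Phi}z_\varphi P_\varphi(C)$ otherwise. For any
closed $G$, put
\[
 f(G)=\prod_{C\text{ a component of }G}\bigl(z+P(C)\bigr).
\]

We claim that $f$ has finite rank. There are finitely many ways in which
the legs can be distributed among the components of $D$, and in which
some of these components can be single wires. The same is true of $E$, so
we may fix these data for both. Then $f\pair{D,E}$ is a product of a
factor for the closed components of $D$, a factor for those of $E$, and a
fixed number of factors $z+P\pair{D_b,E_b}$. Here $b$ runs over the
blocks of the join of the two partitions of the legs, and $D_b$ and $E_b$
are the parts attached to the legs in $b$. Each of the last factors has
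finite rank by Lemma~\ref{lem:rank}, and finite rank is preserved by
products. This proves the claim, and so Lemma~\ref{lem:model} gives a
model.

Let $D$ and $D'$ be diagrams over $\Sigma$ with $\den D=\den{D'}$, where
the closed components of $D$ are $k$-thin. Let $E$ be the chain of new
boxes which begins with $()\to\diamond$, has one box attached to each leg
in turn, and ends with $\diamond\to()$. From $f\pair{D,E}=f\pair{D',E}$
we obtain a bijection between the components of $\pair{D,E}$ and of
$\pair{D',E}$ which preserves $P$.

One component of $\pair{D,E}$ contains the label $()\to\diamond$ exactly
once, and the others are $k$-thin. Bare loops are determined by $P$, so
by Proposition~\ref{prop:thin} all corresponding components are
isomorphic. Thus $\pair{D,E}\cong\pair{D',E}$. Any such isomorphism fixes
the chain $E$, and so $D=D'$.
\end{proof}

\begin{Rk}
No thinness is required of the components which meet a leg. Hence the
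model is faithful on the free properad on $\Sigma$ in every type except
perhaps that of closed diagrams. If each edge of $\Sigma$ has a target,
then acyclic diagrams have no closed components, and the model is
faithful on the whole free \textsc{prop}.
\end{Rk}

\subsection{Finitely generated shapely monads}

We can now prove the general result announced in the introduction.

\begin{Thm}\label{thm:main}
For each finite polygraph $\Sigma$ and each finite set $\Omega$ of wiring
operations, some finite-dimensional linear model is faithful on
$F_\Omega(\Sigma)$. In particular, if $T$ is the free shapely monad on
finitely many wiring operations for \textsc{prop}s, then $T\Sigma$ embeds
in a finite-dimensional linear $T$-algebra.
\end{Thm}

\begin{proof}
Let $a\geqslant1$ bound the number of ports of each edge of $\Sigma$, and
the numbers of legs and of holes of each operation in $\Omega$. By
Theorem~\ref{thm:model} and Example~\ref{ex:shapely}, it suffices to show
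that each closed component $C$ of a diagram in $F_\Omega(\Sigma)$ is
$a^2$-thin.

Let $C$ have $n\geqslant2$ boxes. In an $\Omega$-term for the diagram,
choose a minimal subterm which contains more than $2n/3$ of them. This is
not a single box, and each of its arguments contains at most $2n/3$ boxes
of $C$. If some argument contains at least $n/3$, let $X$ be the set of
these. Otherwise, collect the boxes of $C$ from successive arguments
until there are at least $n/3$. In both cases
$n/3\leqslant|X|\leqslant2n/3$. Each wire leaving $X$ passes through a
leg of one of the arguments used, so $\delta(X)\leqslant a^2$.
\end{proof}

As with free monoids, linearity has consequences which make no mention of
vector spaces. The first extends Ehrenfeucht's compactness property from
words to diagrams, by the argument of Guba~\cite{Gub}.

\begin{Cor}\label{cor:compact}
Let $\Omega$ be finite. Each system of equations between $\Omega$-terms,
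in finitely many unknowns and with constants from $\Sigma$, has the same
solutions in $F_\Omega(\Sigma)$ as one of its finite subsystems.
\end{Cor}

\begin{proof}
In the faithful model, each equation becomes a family of polynomial
equations in the finitely many coordinates of the unknowns. Now apply
Hilbert's basis theorem.
\end{proof}

For the second, let $\Lambda$ be a finite many-sorted signature. A
\emph{translation} $h$ assigns a type to each sort of $\Lambda$. To each
operation symbol it assigns a diagram made of boxes from $\Sigma$ and one
hole for each argument, of the corresponding types. It thereby sends each
closed $\Lambda$-term $t$ to a diagram $h(t)$.

\begin{Cor}\label{cor:decide}
Given translations $h,h'$ which assign the same type to a sort $s$, it is
decidable whether $h(t)$ and $h'(t)$ are isomorphic for all closed terms
$t$ of sort $s$.
\end{Cor}

\begin{proof}
All values of $h$ and $h'$ lie in one $F_\Omega(\Sigma)$ with $\Omega$
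finite. Take the model $M$ of Theorem~\ref{thm:main}. For each sort $s'$,
let $V_i(s')\subseteq M(hs')\oplus M(h's')$ be spanned by the pairs
$(\den{h(t)},\den{h'(t)})$ for $t$ of height at most $i$. These spaces
increase with $i$, and by multilinearity the family $V_i$ determines
$V_{i+1}$. So they are constant from $i=N$ onwards, where $N$ is any
strict upper bound for the total dimension of the ambient spaces.

All bounds in our construction are computable, including the number of
theories of a given rank. So we can compute such an $N$. If $h$ and $h'$
agree on the finitely many terms of sort $s$ and height at most $N$, then
$V_N(s)$ lies in the diagonal. By faithfulness, they then agree on all
terms of that sort.
\end{proof}

\begin{Rk}
Three questions remain open here. Can the thinness hypothesis be dropped
from Theorem~\ref{thm:model}? Can the model then be taken to be a tensor
model, which would settle the bounded dimension problem for all diagrams?
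And can the dimension $6$ of Theorem~\ref{thm:tensor} be lowered to $3$,
the least value that~\eqref{eq:pare} allows?
\end{Rk}

\end{document}
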